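\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{assumption}{Assumption}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\tf}{\tilde f}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
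\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the semiparametric Bernstein--von Mises theorem for multivariate Hawkes processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duverger and Rousseau (2026) obtained a Bernstein--von Mises (BvM) theorem for smooth functionals of a linear multivariate Hawkes process under random series priors. We give a short and self-contained proof of it. Posterior contraction in $L_2$ is read off the isolated points of the process. The likelihood ratio along the least favourable direction is obtained by integrating an identity for the score. Both steps rest on one exponential martingale inequality and a union bound, and the only other fluctuation estimate is a variance bound. No tests, renewal times, coupling or chaining are needed. The proof also removes the prior mass conditions that were imposed for nonlinear link functions.
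\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Hawkes processes}

A linear Hawkes process \cite{hawkes} describes events of $K$ types. Events of type $k$ occur spontaneously at rate $\nu_k$, and an event of type $l$ adds $h_{l,k}(x)$ to that rate after a delay $x$. The parameter $f=(\nu,\bh)$ is infinite dimensional, but one often wants a single number $\psi(f)$, such as $\nu_k$ or $\int h_{l,k}$.

Likelihood theory in parametric models goes back to \cite{ogata}, and nonparametric Lasso estimators are analysed in \cite{HRR}. On the Bayesian side, $L_1$ posterior contraction is proved in \cite{DRR} for linear processes and in \cite{SRR} for nonlinear ones; see \cite{RRS} for high dimensions. The semiparametric problem was solved by Duverger and Rousseau \cite{DR}. Their main result, \cite[Theorem 3.2]{DR}, says that the posterior law of $\sqrt T\psi(f)$, centred at an efficient estimator plus an explicit bias, is asymptotically Gaussian with the efficient variance.

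Their proof is the only one we know, and it has three long parts. The first adapts the $L_1$ contraction theorem of \cite{SRR}. The second passes to $L_2$ by means of tests built on renewal times. The third controls the remainder of the local asymptotic normality (LAN) expansion, term by term, using generic chaining and Bernstein inequalities obtained from a coupling with independent blocks.

\subsection{Our contribution}

We prove that theorem, under fewer assumptions, without any of these three parts. From the literature we use only the classical facts listed in the Appendix. The argument rests on three observations.

\begin{enumerate}
\item After an isolated point of type $l$, the intensity of type $k$ is exactly $\nu_k+h_{l,k}$. There are of order $T$ such points. Hence, on one event and for all $f$ at once, the Hellinger distance between intensities dominates a truncated $L_2$ distance between parameters. On the sieve, the truncation turns out to be inactive. This gives $L_2$ contraction directly, for every admissible link function.
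\item We expand the score instead of the likelihood. One exact identity handles both the logarithm and the link function. The martingale in its remainder only has to be $o(\sqrt T)$, and a union bound over a single fine net gives $T\eps_T^2$ up to logarithms, where $\eps_T$ is the contraction rate.
\item The fluctuation of the empirical information is \emph{linear} in $f-f^0$. Its supremum over an $L_2$ ball is therefore a Hilbert norm, and a variance bound is enough.
\end{enumerate}

Much of the framework is borrowed. The passage from a change of variables to the Laplace transform of the posterior is the method of \cite{RR,CR}. The projected direction, the bias term and the inequality \eqref{eq:inverse} come from \cite{DR}. Bounding likelihood ratios by bracketing, in place of tests, is due to \cite{WS,SW}, and to \cite{vdG} for counting processes. The lower bound on the posterior denominator follows \cite{GGV}. Configurations with at most one point are used to bound expectations from below in \cite{DRR,SRR,DR}; we use them path by path. The variance bound applies the Poisson Poincar\'e inequality \cite{Wu,LP} to the clusters; see \cite{FPT} for other Poincar\'e inequalities for Hawkes processes. A different approach to semiparametric BvM theorems, by Stein's method, is the subject of \cite{Rosa} and is not used here.

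Section \ref{sec:lan} states four properties of the process, and Section \ref{sec:main} the Bayesian results. After a brief discussion in Section \ref{sec:disc}, these are proved in Sections \ref{sec:pr-lan} and \ref{sec:pr-main} respectively.

\subsection{Setup and notations}

Fix $A>0$ and write $[K]=\{1,\dots,K\}$. We view a pair $a=(\xi,\bg)$, where $\xi\in\R^K$ and $\bg=(g_{l,k})$ is a matrix of functions on $[0,A]$, as a single function. Its domain is the finite measure space $\cX$ made of $K$ unit atoms and $K^2$ copies of $[0,A]$. Products and inequalities are pointwise, and
\[
L_p:=L_p(\cX)=\R^K\times L_p([0,A])^{K^2}.
\]
For a point process $N=(N^k)_{k\in[K]}$, let $N(I)=\sum_kN^k(I)$ and
\[
\tl^k_t(a)=\xi_k+\sum_{l=1}^K\int_{[t-A,t)}g_{l,k}(t-s)\,dN^l_s,\qquad \lambda^k_t(a)=\max\big(\tl^k_t(a),0\big).
\]

The true parameter $f^0=(\nu^0,\bh^0)$ has $\nu^0_k>0$ and bounded $h^0_{l,k}\ge0$, and the matrix $\rho^0=(\int h^0_{l,k})$ has spectral radius less than $1$. Under $\P_0$, $N$ is the stationary Hawkes process with intensity $\lambda^0=\lambda(f^0)\ge\min_k\nu^0_k$. It is observed on $[-A,T]$. Almost surely no two of its points differ by an element of a given Lebesgue-null set. We may therefore fix versions of the functions below for which essential bounds hold everywhere.

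For a process $X=(X^k_t)$ we abbreviate
\[
\int X\,dN=\sum_k\int_0^TX^k_t\,dN^k_t,\qquad \int X\,dt=\sum_k\int_0^TX^k_t\,dt,\qquad d\bar N=dN-\lambda^0dt .
\]
The log-likelihood is $L_T(f)=\int\log\lambda(f)\,dN-\int\lambda(f)\,dt$, and $\ell(f)=L_T(f)-L_T(f^0)$. The constants $c,C$, and those hidden in $\lesssim$, never depend on $T$, on the dimension $j$ or on $f$. Inequalities are meant for $T$ large. ``With high probability'' means with $\P_0$-probability tending to $1$.

\section{The LAN norm and its empirical version}\label{sec:lan}

For $a,b\in L_2$, set
\[
W_T(a)=\frac1{\sqrt T}\int\frac{\tl(a)}{\lambda^0}\,d\bar N,\qquad
\langle a,b\rangle_T=\frac1T\int\frac{\tl(a)\tl(b)}{\lambda^0}\,dt,\qquad
\langle a,b\rangle_L=\E_0\langle a,b\rangle_T .
\]
By stationarity the last form does not depend on $T$. It is the LAN inner product of \cite{DR}, and $\E_0W_T(a)^2=\|a\|_L^2$. Let $m_t=1+N([t-A,t))$. The triangle inequality, Cauchy--Schwarz and Fubini give, respectively,
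\begin{equation}\label{eq:elem}
|\tl^k_t(a)|\le m_t\|a\|_\infty,\qquad \tl^k_t(a)^2\le m_t\,\tl^k_t(a^2),\qquad \int|\tl(a)|\,dt\le\big(T+N([-A,T])\big)\|a\|_1 .
\end{equation}

\begin{lemma}\label{lem:count}
The cluster sizes, and $N(I)$ for any bounded interval $I$, have a finite exponential moment. For some $C_0$, the event $\Omega_T=\{\sup_{0\le t\le T}m_t\le C_0\log T\}$ has high probability. On $\Omega_T$, for all $a\in L_2$,
\[
\lambda^0\lesssim\log T,\qquad N([-A,T])\lesssim T\log T,\qquad \int\tl(a)^2dt\lesssim T\log^2T\,\|a\|_2^2 .
\]
\end{lemma}

The exponential moments are known \cite{Leblanc}; we include the few lines they take. For the next lemma, define $\Lambda(\xi,\bg)=\big(\xi,(\xi_k+g_{l,k})_{l,k}\big)$. This is an isomorphism of $L_2$, and $\Lambda f^0$ takes its values in a compact subinterval of $(0,\infty)$.

\begin{lemma}\label{lem:isolated}
There are $c>0$ and an event of high probability on which, for all $a\in L_2$ and all Borel functions $F:\R\times(0,\infty)\to[0,\infty)$,
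\[
\int F\big(\tl(a),\lambda^0\big)\,dt\ \ge\ cT\int_{\cX}F(\Lambda a,\Lambda f^0).
\]
\end{lemma}

\begin{lemma}\label{lem:norm}
We have $\|a\|_L\asymp\|a\|_2$ and $|\langle a,b\rangle_L|\lesssim\|a\|_1\|b\|_\infty$.
\end{lemma}

\begin{lemma}\label{lem:var}
For $b\in L_\infty$, let $\Delta_T(b)=\sqrt T\sup_{\|a\|_2\le1}|\langle a,b\rangle_T-\langle a,b\rangle_L|$. Then $\E_0\Delta_T(b)^2\lesssim\|b\|_\infty^2$.
\end{lemma}

\section{Main results for Bayesian inference}\label{sec:main}

\subsection{Prior model}\label{sec:prior}

The prior is that of \cite[Section 3.1]{DR}. For each $j\ge1$, let $B_j$ be a family of $j$ linearly independent bounded functions on $[0,A]$, with span $\tilde{\mathcal H}(j)$, and let $E_j=\R^K\times\tilde{\mathcal H}(j)^{K^2}$. We assume that $\tilde{\mathcal H}(j)\subset\tilde{\mathcal H}(Rj)$ for some integer $R\ge2$, and that
\begin{equation}\label{eq:basis}
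\|\theta\|_2\asymp\gamma(j)\|\theta^\top B_j\|_2,\qquad \|\theta^\top B_j\|_\infty\lesssim\sqrt j\,\|\theta^\top B_j\|_2\qquad(\theta\in\R^j),
\end{equation}
where $\gamma$ and $1/\gamma$ grow at most polynomially.

Under $\Pi$, the vector $\nu$ has a positive continuous density on $(0,\infty)^K$, with $\Pi(\|\nu\|_\infty\ge x)\lesssim x^{-\alpha}$ for some $\alpha>1$ and all large $x$. Independently of $\nu$, a dimension $J$ and coefficients $\bth=(\theta_{l,k})\in\R^{K^2J}$ are drawn so that
\[
\Pi(J=j)\asymp e^{-c_1j\log j},\qquad \Pi(\|\bth\|_\infty\ge x\mid J=j)\lesssim je^{-U(x)},
\]
for some $c_1>0$ and some function $U$. Given a nondecreasing $L$-Lipschitz link $\varphi:\R\to\R$, we set
\[
\tilde h_{l,k}=\theta_{l,k}^\top B_J,\qquad \tf=(\nu,\tilde\bh)\in E_J,\qquad f=\Phi(\tf):=(\nu,\varphi(\tilde\bh)).
\]
Throughout, $f$ and $\tf$ are related in this way. We write $\Pi_j$ for $\Pi(\cdot\mid J=j)$.

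Let $\rho_+=(\int h^+_{l,k})$. Among the $f$ with $\nu_k>\max_l\|h^-_{l,k}\|_\infty$ for all $k$, let $\cF_R$ consist of those for which $\rho_+$ has spectral radius less than $1$. Let $\cF_R^e$ consist of those for which the $\ell_1$ operator norm of $\rho_+$ is at most $H$, a fixed number exceeding that of $\rho^0$. The posterior law of $(J,\tf)$ is
\[
d\Pi(\cdot\mid N)=D_T^{-1}\,\one_{\cF_R^e}(f)\,e^{\ell(f)}\,d\Pi,\qquad D_T=\int_{\cF_R^e}e^{\ell(f)}\,d\Pi .
\]

\subsection{Posterior contraction in $L_1$ and $L_2$ norms}

\begin{assumption}[L]
We have $f^0=\Phi(\tf^0)$, where $\tf^0=(\nu^0,\tilde\bh^0)$ and the $\tilde h^0_{l,k}$ take their values in a compact interval. On a neighbourhood of that interval, $\varphi$ is $C^2$ and $\varphi'>0$.
\end{assumption}

This holds if $\varphi$ is the identity. Otherwise it follows from the smoothness part of Assumption (A$'$) of \cite{DR}. The next assumption is their (P1).

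\begin{assumption}[P1]
There are $c_2>0$, an integer $c_3\ge1$, a sequence $\bar\eps_T\to0$ with $T\bar\eps_T^2\gtrsim\log^3T$, and a sequence $M_T\to\infty$ of at most polynomial growth, such that the following holds. Set
\begin{gather*}
c_4=5c_3(c_1+c_2)+11,\qquad \eps_T=\bar\eps_T\log T,\\
\bar J_T=c_3\lceil T\bar\eps_T^2\log T\rceil,\qquad J_T=\frac{4c_4}{c_1c_3}\bar J_T .
\end{gather*}
Then $U(M_T)\ge c_4T\eps_T^2$ and, for all $j\in[\bar J_T,RJ_T]$,
\[
\Pi_j\big(\tilde\bh^0\le\tilde\bh\le\tilde\bh^0+\bar\eps_T/L\big)\ge e^{-c_2j\log T}.
\]
\end{assumption}

\begin{theorem}\label{th:contraction}
Assume \emph{(L)}, \emph{(P1)} and $\sqrt{J_T}\,\eps_T\to0$. Then, for some $C>0$,
\[
\Pi\Big(\{J\le J_T\}\cap\big\{\|\bth\|_\infty>M_T\ \text{ or }\ \|\tf-\tf^0\|_2>C\eps_T\big\}\,\Big|\,N\Big)\xrightarrow{\P_0}0 .
\]
\end{theorem}

Since $\|f-f^0\|_1\lesssim\|\tf-\tf^0\|_2$, there are constants $C_1$ for which $\Pi(J\le J_T,\ \|f-f^0\|_1>C_1\eps_T\mid N)\to0$ in probability. We fix any such $C_1$, and any $M>0$.

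\subsection{The BvM property}

As in \cite{DR}, we are given sets $\cJ_T$ of integers in $[1,J_T]$ with $\Pi(J\in\cJ_T\mid N)\to1$ in probability. (This is also implied by \eqref{eq:change} below at $u=0$.) Let
\begin{multline*}
\cA_T(j)=\big\{\tf\in E_j:\ f\in\cF_R,\ \|\bth\|_\infty\le M_T,\\
\|f-f^0\|_1\le C_1\eps_T,\ \|\tf-\tf^0\|_2\le M\eps_T\log T\big\},
\end{multline*}
and $\cA_T=\{(j,\tf):j\in\cJ_T,\ \tf\in\cA_T(j)\}$.

Consider a real functional with expansion
\[
\psi(f)=\psi(f^0)+\langle f-f^0,\tilde\psi^0_2\rangle_2+r(f,f^0),\qquad\tilde\psi^0_2\in L_2 .
\]
By Lemma \ref{lem:norm} there is a unique $\tilde\psi^0_L\in L_2$, the least favourable direction, such that $\langle\cdot,\tilde\psi^0_L\rangle_L=\langle\cdot,\tilde\psi^0_2\rangle_2$. Let $V=\|\tilde\psi^0_L\|_L^2$, and let
\[
\hat\psi_T=\psi(f^0)+T^{-1/2}W_T(\tilde\psi^0_L)+o_{\P_0}(T^{-1/2})
\]
be an efficient estimator.

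Write $\Phi'(\tf)=(1,\varphi'(\tilde\bh))$ and $w=\Phi'(\tf^0)$. The function $w$ is bounded away from $0$ and $\infty$, so the inner product $\langle a,b\rangle_{L,\varphi}=\langle wa,wb\rangle_L$ has a norm equivalent to $\|\cdot\|_2$. Let $P_j$ be the corresponding orthogonal projection onto $E_j$, and set
\begin{gather*}
p=\tilde\psi^0_L/w,\qquad p_j=P_jp,\qquad f_{u,j}=\Phi\big(\tf-up_j/\sqrt T\big),\\
\cB_{j,T}=-\langle\tf^0-P_j\tf^0,\ p-p_j\rangle_{L,\varphi}+T^{-1/2}W_T\big(w(p_j-p)\big).
\end{gather*}
Finally, $d_{BL}$ denotes the bounded Lipschitz distance and $\mathcal L^\Pi(\cdot\mid N)$ a posterior law.

\begin{theorem}\label{th:main}
Assume \emph{(L)}, \emph{(P1)} and $\sqrt T\eps_T^{2(1-\delta)}\to0$ for some $\delta\in(0,1)$. Suppose that $\tilde\psi^0_2\in L_\infty$, that $\sup_j\|p_j\|_\infty<\infty$, and that
\begin{equation}\label{eq:approx}
\eta_T:=\max_{j\in\cJ_T}\inf_{a\in E_j}\|p-a\|_2\to0,\qquad \sqrt T\sup_{\cA_T}|r(f,f^0)|\to0 .
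\end{equation}
Suppose also that, for every $u$ in a neighbourhood of $0$,
\begin{equation}\label{eq:change}
\sum_{j\in\cJ_T}\frac{\int_{\cA_T(j)}e^{L_T(f_{u,j})}\,d\Pi_j}{\int_{\cA_T(j)}e^{L_T(f)}\,d\Pi_j}\ \Pi(J=j\mid N)\xrightarrow{\P_0}1,
\end{equation}
where terms with a zero denominator are left out. Then
\[
d_{BL}\Big(\mathcal L^\Pi\big(\sqrt T(\psi(f)-\hat\psi_T-\cB_{J,T})\,\big|\,N\big),\ \mathcal N(0,V)\Big)\xrightarrow{\P_0}0 .
\]
\end{theorem}

\begin{remark}
This contains \cite[Theorem 3.2]{DR}, where $p$, $p_j$ and $P_j\tf^0$ are written $\tilde\psi^0_{L,\varphi}$, $\tilde\psi^{0,j}_{L,\varphi}$ and $\tf^{0,j}$. There the uniform bound is required only of the functional part of $p_j$. The vector part is automatically bounded, since $\|p_j\|_2\lesssim\|p\|_2$. The two rate conditions of \cite{DR} force $\delta<1$, and the second one is then redundant by \eqref{eq:rates} below. We do not need their Assumption (P2), nor the prior mass condition in their Assumption (A$'$).
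\end{remark}

The bias disappears under the condition of \cite[Corollary 3.1]{DR}, from which one logarithm can be removed.

\begin{corollary}\label{cor:bvm}
If moreover $\sqrt T\eps_T\eta_T\to0$, the conclusion of Theorem \ref{th:main} holds with $\cB_{J,T}$ replaced by $0$.
\end{corollary}

\section{Discussion}\label{sec:disc}

The proof is short partly because the rate condition leaves room. It makes $\sqrt T\eps_T^2$ polynomially small, so that powers of $\log T$ are harmless, and a net of mesh $T^{-2}$ has entropy of the same order $T\eps_T^2$ as a coarse one. Finite memory and the second inequality in \eqref{eq:basis} remain essential to the argument.

The two prior mass conditions that we drop have a cost in applications. According to \cite{DR}, checking them is what leads to the smoothness restriction $\beta>5/6$ for Gaussian wavelet priors with a nonlinear link. We do not revisit the verification of the remaining hypotheses for particular priors, nor the regularity of $\tilde\psi^0_L$. For both we refer to \cite{DR}.

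\section{Proofs of Section \ref{sec:lan}}\label{sec:pr-lan}

We use the cluster representation (F1) of the Appendix. Let $S_l$ be the size of a cluster whose ancestor has type $l$. A cluster of size $S$ with ancestor at $s$ lies in $[s,s+A(S-1)]$.

\subsection{Proof of Lemma \ref{lem:count}}

Let $v=\sum_{n\ge0}(\rho^0)^n\one$, so that $\rho^0v=v-\one$. For $\tau>0$, let $x^n_l$ be the log-Laplace transform at $\tau$ of the size of the first $n$ generations of a cluster of type $l$. Then $x^0=0$ and
\[
x^{n+1}_l=\tau+\sum_k\rho^0_{l,k}(e^{x^n_k}-1).
\]
If $x^n\le2\tau v$, then $x^{n+1}_l\le\tau+2\tau(v_l-1)+O(\tau^2)\le2\tau v_l$ for small $\tau$. By induction and monotone convergence, $\E e^{\tau S_l}<\infty$.

A cluster of size $S$ can meet $I$ only if its ancestor lies in a given interval of length $|I|+AS$. Hence the clusters meeting $I$ have finite total intensity. Also, by the exponential formula for Poisson processes,
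\[
\log\E_0e^{\tau N(I)/2}\le\sum_l\nu^0_l\,\E\big[(|I|+AS_l)e^{\tau S_l/2}\big]<\infty .
\]
Markov's inequality and a union bound over $O(T)$ intervals of length $A$ give $\P_0(\Omega_T)\to1$ for $C_0$ large. The bound on $N([-A,T])$ is immediate, and the other two follow from \eqref{eq:elem}. \qed

\subsection{Proofs of Lemmas \ref{lem:isolated} and \ref{lem:norm}}

\begin{proof}[Proof of Lemma \ref{lem:isolated}]
Cut the time axis into blocks of length $3A$. Say that a block is \emph{of type $l$} if it contains exactly one point, this point has type $l$, and it lies in the middle third.

The clusters meeting a given block form a finite Poisson process. Those reduced to a single point of type $l$ in the middle third have intensity $A\nu^0_l\exp(-\sum_k\rho^0_{l,k})>0$. So a block has positive probability of being empty, and positive probability of being of each type. By the ergodic theorem, with high probability $[0,T]$ contains at least $cT$ blocks of each of these $K+1$ kinds.

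Let $a=(\xi,\bg)$. On the middle third of an empty block, $\tl^k_t(a)=\xi_k$. In a block of type $l$ with its point at $s$, we have $\tl^k_{s+x}(a)=\xi_k+g_{l,k}(x)$ for $0<x\le A$. The same formulas hold for $f^0$. Restricting the integral to these disjoint intervals gives the result.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:norm}]
Apply Lemma \ref{lem:isolated} with $F(x,y)=x^2/y$ and one large $T$, and take expectations. This gives $\|a\|_L^2\gtrsim\|\Lambda a\|_2^2\gtrsim\|a\|_2^2$. For the upper bounds take $T=1$ and $n=1+N([-A,1])$. By \eqref{eq:elem}, $\langle a,a\rangle_T\lesssim n^2\|a\|_2^2$ and $|\langle a,b\rangle_T|\lesssim n^2\|a\|_1\|b\|_\infty$, while $\E_0n^2<\infty$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:var}}

Assume $\|b\|_\infty=1$ and let $Y=\tl(b)/\lambda^0$, so that $|Y^k_t|\lesssim m_t$. By Fubini's theorem, $T\langle a,b\rangle_T=\langle a,G\rangle_2$, where $G$ is the random function on $\cX$ with values
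\[
G_k=\int_0^TY^k_t\,dt,\qquad G_{l,k}(x)=\int_{[-x,T-x]}Y^k_{t+x}\,dN^l_t .
\]
Therefore
\[
\E_0\Delta_T(b)^2=\frac1T\,\E_0\|G-\E_0G\|_2^2=\frac1T\int_{\cX}\Var G .
\]
Each value $F$ of $G$ is square integrable by Lemma \ref{lem:count}. It suffices to show that $\Var F\lesssim T$, uniformly over $\cX$.

Add to $N$ a cluster of size $S$ with ancestor at $s$, and let $I=[s-A,s+AS]$. This can change or create only those contributions to $F$ in which $Y$ is evaluated at a time in $[s,s+AS]\cap[0,T]$. At such times $|Y|\lesssim S+N(I)$, both before and after the addition. In $G_k$ these times fill a length at most $AS$, and in $G_{l,k}(x)$ they number at most $S+N(I)$. So $F$ changes by at most
\[
C\,(S+N(I))^2\,\one\{-AS\le s\le T\}.
\]
The interval $I$ is a union of $S+1$ intervals of length $A$. For fixed $s$ and $S$, stationarity and Minkowski's inequality thus give $\E_0(S+N(I))^4\lesssim S^4$. The Poincar\'e inequality (F2), applied to the Poisson process of clusters, yields
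\[
\Var F\lesssim\sum_l\nu^0_l\,\E\big[(T+AS_l)S_l^4\big]\lesssim T . \tag*{\qed}
\]

\section{Proofs of Section \ref{sec:main}}\label{sec:pr-main}

\subsection{Preliminaries}

Write $n_T=T\eps_T^2$. By (P1), $\log T=o(n_T)$ and $\bar J_T\log T\sim c_3n_T$. Under the assumptions of either theorem $\eps_T\to0$, so $J_T=o(T)$.

\emph{The supremum norm.} For $j\le J_T$ and $\tf\in E_j$,
\begin{equation}\label{eq:inverse}
\|\tf-\tf^0\|_\infty\lesssim\sqrt{J_T}\,\big(\|\tf-\tf^0\|_2+\eps_T\big).
\end{equation}
Indeed, some $j'=R^ij$ with $i\ge0$ lies in $[\bar J_T,RJ_T]$, and $E_j\subset E_{j'}$. By (P1) there is $a\in E_{j'}$ with $\|a-\tf^0\|_\infty\lesssim\eps_T$. Now apply the second part of \eqref{eq:basis} to $\tf-a$.

\emph{Nets.} By \eqref{eq:basis} there is $q\ge1$ such that $j\le J_T$ and $\|\bth\|_\infty\le M_T$ imply $\|\tilde\bh\|_\infty\le T^q$. Let
\[
\cS_T(j)=\big\{\tf\in E_j:\ \|\nu\|_\infty\le e^{c_4n_T},\ \|\tilde\bh\|_\infty\le T^q\big\}.
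\]
By the volume bound, $\cS_T(j)$ is covered by at most $(1+4T^2e^{c_4n_T})^K(1+4T^{q+2})^{K^2j}$ sup-norm balls of radius $T^{-2}/2$. Hence any subset of $\cS_T(j)$ contains a $T^{-2}$-net of itself for $\|\cdot\|_\infty$. Such nets, one for each $j\le J_T$, have at most $e^{Cn_T}$ points in total.

\emph{The exponential inequality.} For a predictable process $X$, let
\[
\cE(X)=\int X\,dN-\int(e^X-1)\lambda^0\,dt .
\]
By (F3), $\E_0e^{\cE(X)}\le1$. So for any fixed family of at most $e^{Cn_T}$ such processes,
\begin{equation}\label{eq:union}
\P_0\Big(\max_X\cE(X)>(C+1)n_T\Big)\le e^{-n_T}.
\end{equation}
For $X=\log(\lambda(f)/\lambda^0)$, a direct computation gives
\begin{equation}\label{eq:hell}
\cE(X)=\ell(f),\qquad 2\cE(X/2)=\ell(f)+\int\Big(\sqrt{\lambda(f)}-\sqrt{\lambda^0}\Big)^2dt .
\end{equation}

\subsection{Proof of Theorem \ref{th:contraction}}

\emph{Step 1: the denominator and the sieve.} Let
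\[
\cV_T=\big\{J=\bar J_T,\ 0\le\nu-\nu^0\le\bar\eps_T,\ 0\le\tilde\bh-\tilde\bh^0\le\bar\eps_T/L\big\}.
\]
On $\cV_T$ we have $0\le f-f^0\le\bar\eps_T$, so $f\in\cF_R^e$. By (P1), $\Pi(\cV_T)\gtrsim\bar\eps_T^Ke^{-(c_1+c_2)\bar J_T\log T}$, hence $\Pi(\cV_T)\ge e^{-(c_4-3)n_T}$.

Since $\log(1+y)\ge y-y^2/2$ for $y\ge0$, on $\cV_T$
\[
\ell(f)\ge\sqrt T\,W_T(f-f^0)-\frac12\int\Big(\frac{\tl(f-f^0)}{\lambda^0}\Big)^2dN .
\]
The negative part of $\ell(f)$ therefore has expectation at most
\[
\sqrt T\|f-f^0\|_L+T\|f-f^0\|_L^2\lesssim T\bar\eps_T^2=o(n_T).
\]
By Fubini and Markov, $\int\ell(f)\,d\Pi(\cdot\mid\cV_T)\ge-n_T$ with high probability. Jensen's inequality then gives
\begin{equation}\label{eq:den}
D_T\ge e^{-(c_4-2)n_T}\quad\text{with high probability.}
\end{equation}

The set where $J\le J_T$ and either $\|\bth\|_\infty>M_T$ or $\|\nu\|_\infty>e^{c_4n_T}$ has prior mass $O(J_Te^{-c_4n_T})$. As $\E_0e^{\ell(f)}\le1$, Markov's inequality and \eqref{eq:den} show that its posterior mass tends to $0$. It remains to consider $\tf\in\cS_T(j)$ with $j\le J_T$.

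\emph{Step 2: contraction in a truncated norm.} Let $d(a)=\|\min(|a|,1)\|_2$, which is subadditive. Suppose that $\phi$ is nondecreasing on $\R$, and is $C^1$ with $\phi'>0$ near a compact interval $I$. Then
\begin{equation}\label{eq:mono}
|\phi(x)-\phi(y)|\gtrsim\min(|x-y|,1)\qquad(x\in\R,\ y\in I).
\end{equation}
This is the mean value theorem for $x$ close to $y$, and follows by monotonicity for the other $x$. Taking $\phi=\varphi$ gives $d(\tf-\tf^0)\lesssim d(f-f^0)$. Taking $\phi(x)=\sqrt{x_+}$ and using Lemma \ref{lem:isolated}, we get with high probability, for all $f$ at once,
\begin{equation}\label{eq:lower}
\int\Big(\sqrt{\lambda(f)}-\sqrt{\lambda^0}\Big)^2dt\gtrsim T\,d\big(\Lambda(f-f^0)\big)^2\gtrsim T\,d(f-f^0)^2 .
\end{equation}
The last step uses $|g_{l,k}|\le|\xi_k+g_{l,k}|+|\xi_k|$.

Take nets of the sets $\cS_T(j)$. To each net point $\tf'$ attach the upper bracket $f^*=\Phi(\tf')+(L+1)T^{-2}$. By \eqref{eq:union}, \eqref{eq:hell} and \eqref{eq:lower}, with high probability all these brackets satisfy
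\[
\ell(f^*)\le Cn_T-cT\,d(f^*-f^0)^2 .
\]
Every $\tf\in\cS_T(j)$ has a bracket with $0\le f^*-f\le CT^{-2}$, and then $0\le\lambda(f^*)-\lambda(f)\le CT^{-2}m_t$. On $\Omega_T$ this implies $\ell(f)\le\ell(f^*)+1$. Moreover $d(f-f^0)\le d(f^*-f^0)+CT^{-2}$. So, with new constants and with high probability,
\[
\ell(f)\le Cn_T-cT\,d(\tf-\tf^0)^2\qquad\text{for all }j\le J_T,\ \tf\in\cS_T(j).
\]
By \eqref{eq:den}, the part of the sieve where $d(\tf-\tf^0)>C'\eps_T$ has posterior mass at most $e^{(C+c_4-cC'^2)n_T}$. This tends to $0$ for $C'$ large.

\emph{Step 3: removing the truncation.} Let $\tf\in E_j$ with $j\le J_T$, let $a=\tf-\tf^0$, and suppose that $d(a)\le C'\eps_T$. Clearly $\|a\|_2\le\max(1,\|a\|_\infty)\,d(a)$. Inserting this in \eqref{eq:inverse} gives
\[
\|a\|_\infty\lesssim\sqrt{J_T}\,\eps_T\,\max(1,\|a\|_\infty).
\]
Since $\|a\|_\infty$ is finite and $\sqrt{J_T}\,\eps_T\to0$, this forces $\|a\|_\infty<1$. Hence $\|a\|_2=d(a)\le C'\eps_T$. \qed

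\subsection{Expansion of the score}

From now on the assumptions of Theorem \ref{th:main} are in force. With $\kappa=\delta/(2-2\delta)>0$, the rate condition gives
\begin{equation}\label{eq:rates}
\sqrt{J_T}\,\eps_T\lesssim\sqrt T\eps_T^2=n_T/\sqrt T\lesssim T^{-\kappa}.
\end{equation}
For $j\le J_T$, let
\[
\cU_T(j)=\big\{\tf\in E_j:\ \|\tf-\tf^0\|_2\le(M+1)\eps_T\log T\big\}.
\]
By \eqref{eq:inverse}, $\|\tf-\tf^0\|_\infty\lesssim T^{-\kappa}\log T$ on this set. This has three consequences.
\begin{itemize}
\item[(i)] $\cU_T(j)\subset\cS_T(j)$.
\item[(ii)] The values of $\tilde\bh$ stay in a fixed interval on which $\varphi'$ is Lipschitz. In particular $\omega(\tf):=f-f^0-w(\tf-\tf^0)$ satisfies
\begin{equation}\label{eq:omega}
\sqrt T\|\omega(\tf)\|_1\lesssim\sqrt T\|\tf-\tf^0\|_2^2\lesssim T^{-\kappa}\log^2T .
\end{equation}
\item[(iii)] $\tl^k_t(f)\ge\nu^0_k/2$ whenever $m_t\le C_0\log T$. So $\lambda(f)=\tl(f)$ on $\Omega_T$.
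\end{itemize}
Let $\chi_t=\one\{m_t\le C_0\log T\}$, which is predictable and equals $1$ on $\Omega_T$. For $\tf\in\cU_T(j)\cup\{\tf^0\}$, define
\[
Y_j(\tf)=\chi\,\frac{\tl(\Phi'(\tf)p_j)}{\tl(f)},\qquad
\dot\ell_j(\tf)=\frac1{\sqrt T}\int Y_j(\tf)\,\big(dN-\tl(f)\,dt\big).
\]
On $\Omega_T$, $\dot\ell_j(\tf)$ is the derivative of $L_T\circ\Phi$ at $\tf$ in the direction $p_j/\sqrt T$.

\begin{lemma}\label{lem:score}
Uniformly over $j\le J_T$ and $\tf\in\cU_T(j)$,
\[
\dot\ell_j(\tf)=W_T(wp_j)-\sqrt T\,\langle\tf-\tf^0,p_j\rangle_{L,\varphi}+o_{\P_0}(1).
\]
\end{lemma}

\begin{proof}
Let $X=Y_j(\tf)-Y_j(\tf^0)$. Since $dN-\tl(f)\,dt=d\bar N-\tl(f-f^0)\,dt$, on $\Omega_T$ we have the identity
\begin{equation}\label{eq:identity}
\dot\ell_j(\tf)=W_T(wp_j)-\sqrt T\langle f-f^0,wp_j\rangle_T+\frac1{\sqrt T}\int X\,d\bar N-\frac1{\sqrt T}\int X\,\tl(f-f^0)\,dt .
\end{equation}

\emph{The second term.} By Lemma \ref{lem:var}, $\E_0\max_{j\le J_T}\Delta_T(wp_j)^2\lesssim J_T$. Replacing $\langle\cdot,\cdot\rangle_T$ by $\langle\cdot,\cdot\rangle_L$ therefore costs at most
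\[
\|f-f^0\|_2\max_{j\le J_T}\Delta_T(wp_j)=O_{\P_0}\big(\sqrt{J_T}\,\eps_T\log T\big)=o_{\P_0}(1).
\]
Replacing next $f-f^0$ by $w(\tf-\tf^0)$ costs $\sqrt T|\langle\omega(\tf),wp_j\rangle_L|=o(1)$, by Lemma \ref{lem:norm} and \eqref{eq:omega}. This produces the inner product in the statement.

\emph{The last two terms.} For $\tf,\tf'\in\cU_T(j)\cup\{\tf^0\}$,
\[
Y_j(\tf)-Y_j(\tf')=\chi\,\frac{\tl\big((\Phi'(\tf)-\Phi'(\tf'))p_j\big)-Y_j(\tf')\,\tl(f-f')}{\tl(f)} .
\]
By (ii), (iii) and \eqref{eq:elem}, $|Y_j(\tf')|\lesssim\log T$, and so
\begin{equation}\label{eq:lip}
|Y_j(\tf)-Y_j(\tf')|\lesssim\chi\,\log T\ \tl(|\tf-\tf'|)\lesssim\log^2T\,\|\tf-\tf'\|_\infty .
\end{equation}
Take $\tf'=\tf^0$. The second bound shows that $|X|\le1$ everywhere. The first bound and Lemma \ref{lem:count} show that, on $\Omega_T$,
\begin{equation}\label{eq:quad}
\int X^2\lambda^0\,dt+\int|X\,\tl(f-f^0)|\,dt\lesssim\log^3T\int\tl(|\tf-\tf^0|)^2dt\lesssim n_T\log^7T .
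\end{equation}
By \eqref{eq:rates}, the last term of \eqref{eq:identity} is thus $o(1)$.

Since $e^y-1-y\le y^2$ for $|y|\le1$,
\[
\pm\int X\,d\bar N\le\cE(\pm X)+\int X^2\lambda^0\,dt .
\]
By (i) we may take nets of the sets $\cU_T(j)$ and apply \eqref{eq:union} to the processes $\pm X$ at the net points. With \eqref{eq:quad}, this gives with high probability $|\int X\,d\bar N|\lesssim n_T\log^7T$ at all net points. Moving $\tf$ by at most $T^{-2}$ changes this integral by $O(T^{-1}\log^3T)$ on $\Omega_T$, by \eqref{eq:lip} and Lemma \ref{lem:count}. The bound therefore holds on the whole of every $\cU_T(j)$. By \eqref{eq:rates} it is $o(\sqrt T)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

By continuity of the norm and of the spectral radius at $\rho^0$, for $T$ large the sets $\cF_R$ and $\cF_R^e$ coincide on $\{\|f-f^0\|_1\le C_1\eps_T\}$. Theorem \ref{th:contraction}, which applies by \eqref{eq:rates}, then gives
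\begin{equation}\label{eq:AT}
\Pi(\cA_T\mid N)\xrightarrow{\P_0}1 .
\end{equation}
Let $Z=\sqrt T(\psi(f)-\hat\psi_T-\cB_{j,T})$. Below, all error terms are uniform over $(j,\tf)\in\cA_T$.

\emph{The functional.} By \eqref{eq:approx}, \eqref{eq:omega} and $\tilde\psi^0_2\in L_\infty$,
\[
\sqrt T\big(\psi(f)-\psi(f^0)\big)=\sqrt T\langle w(\tf-\tf^0),\tilde\psi^0_2\rangle_2+o(1)=\sqrt T\langle\tf-\tf^0,p\rangle_{L,\varphi}+o(1).
\]
Since $p-p_j$ is orthogonal to $E_j$, which contains $\tf-P_j\tf^0$,
\begin{equation}\label{eq:bias}
\langle\tf-\tf^0,p-p_j\rangle_{L,\varphi}=-\langle\tf^0-P_j\tf^0,p-p_j\rangle_{L,\varphi}.
\end{equation}
The definitions of $\hat\psi_T$ and $\cB_{j,T}$ now give
\begin{equation}\label{eq:Z}
Z=\sqrt T\langle\tf-\tf^0,p_j\rangle_{L,\varphi}-W_T(wp_j)+o_{\P_0}(1).
\end{equation}
Moreover $\|p-p_j\|_{L,\varphi}\lesssim\eta_T$ by equivalence of norms, so $\|p_j\|_{L,\varphi}^2=V+o(1)$.

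\emph{The likelihood ratio.} Fix $u$. As $T^{-1/2}=o(\eps_T)$, the point $\tf-vp_j/\sqrt T$ lies in $\cU_T(j)$ for all $|v|\le|u|$. By Lemma \ref{lem:score} and \eqref{eq:Z}, the score at that point is $-Z+vV+o_{\P_0}(1)$, uniformly in $v$. Integrating, on $\Omega_T$,
\begin{equation}\label{eq:ratio}
L_T(f_{u,j})-L_T(f)=-\int_0^u\dot\ell_j\big(\tf-vp_j/\sqrt T\big)\,dv=uZ-\frac{u^2V}2+o_{\P_0}(1).
\end{equation}

\emph{Conclusion.} Consider the random measure
\[
Q_T=\sum_{j\in\cJ_T}\Pi(J=j\mid N)\ \Pi\big(\cdot\mid N,\ J=j,\ \tf\in\cA_T(j)\big),
\]
with the same terms left out as in \eqref{eq:change}. It is carried by $\cA_T$, has mass at most $1$, and dominates $\Pi(\cdot\cap\cA_T\mid N)$. By \eqref{eq:AT}, its total variation distance to the posterior tends to $0$ in probability.

The left side of \eqref{eq:change} equals $\int e^{L_T(f_{u,J})-L_T(f)}\,dQ_T$. Hence \eqref{eq:ratio} gives
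\[
\int e^{uZ}\,dQ_T\xrightarrow{\P_0}e^{u^2V/2}
\]
for every $u$ in a neighbourhood of $0$. Any sequence $T_n\to\infty$ has a subsequence along which, almost surely, this convergence holds at all rational $u$ in that neighbourhood and the total variation distance tends to $0$. Along it, by (F4), the law of $Z$ under $Q_T$ converges weakly to $\mathcal N(0,V)$ almost surely. So does the posterior law of $Z$. This proves the theorem. \qed

\begin{proof}[Proof of Corollary \ref{cor:bvm}]
By \eqref{eq:bias} and Theorem \ref{th:contraction}, the first term of $\sqrt T\cB_{J,T}$ is $O(\sqrt T\eps_T\eta_T)$ on a set whose posterior mass tends to $1$. For the second term,
\[
\E_0\max_{j\in\cJ_T}W_T\big(w(p_j-p)\big)^2\le\sum_{j\in\cJ_T}\|p-p_j\|_{L,\varphi}^2\lesssim J_T\eta_T^2\lesssim T\eps_T^2\eta_T^2\to0 .\qedhere
\]
\end{proof}

\appendix
\section*{Appendix: classical results}

\noindent\textbf{(F1) Cluster representation} \cite{HO,DVJ}. Let ancestors of type $l$ arrive on $\R$ as a Poisson process of rate $\nu^0_l$. Let every point of type $l$ at time $s$ independently produce children of type $k$, according to a Poisson process of intensity $h^0_{l,k}(\cdot-s)$. The superposition of all the resulting clusters has the law of $N$. The ancestors, marked by their clusters, form a Poisson process with translation-invariant intensity. In particular $N$ is mixing, hence ergodic under every nonzero shift.

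\medskip
\noindent\textbf{(F2) Poincar\'e inequality} \cite{Wu}, \cite[Theorem 1.2]{LP}. If $\zeta$ is a Poisson process with $\sigma$-finite intensity $\mu$ on a measurable space and $\E F(\zeta)^2<\infty$, then
\[
\Var F(\zeta)\le\int\E\big(F(\zeta+\delta_y)-F(\zeta)\big)^2\,\mu(dy).
\]

\noindent\textbf{(F3) Exponential supermartingale} \cite[Chapter VI]{Bremaud}. Let $X$ be predictable with values in $[-\infty,\infty)$, and suppose $\int e^X\lambda^0dt<\infty$ almost surely. Then $\exp\big(\int X\,dN-\int(e^X-1)\lambda^0dt\big)$ is a nonnegative local martingale in $T$ starting from $1$. Its expectation is therefore at most $1$.

\medskip
\noindent\textbf{(F4) Continuity theorem} \cite{Curtiss}. Let $\mu_n$ be finite measures on $\R$. Suppose that, on an open interval around $0$, their Laplace transforms converge to the finite Laplace transform of a probability measure $\mu$. Then $\mu_n\to\mu$ weakly. By convexity, convergence at the rational points of the interval is enough.

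\begin{thebibliography}{99}

\bibitem{Bremaud} P. Br\'emaud. \emph{Point Processes and Queues: Martingale Dynamics}. Springer, 1981.

\bibitem{CR} I. Castillo and J. Rousseau. A Bernstein--von Mises theorem for smooth functionals in semiparametric models. \emph{Ann. Statist.} 43 (2015), 2353--2383.

\bibitem{Curtiss} J. H. Curtiss. A note on the theory of moment generating functions. \emph{Ann. Math. Statist.} 13 (1942), 430--433.

\bibitem{DVJ} D. J. Daley and D. Vere-Jones. \emph{An Introduction to the Theory of Point Processes}, Vols. I and II, 2nd ed. Springer, 2003 and 2008.

\bibitem{DRR} S. Donnet, V. Rivoirard and J. Rousseau. Nonparametric Bayesian estimation for multivariate Hawkes processes. \emph{Ann. Statist.} 48 (2020), 2698--2727.

\bibitem{DR} M. Duverger and J. Rousseau. The Bernstein--von Mises theorem and efficiency for semiparametric inference in multivariate Hawkes processes. arXiv:2603.23655, 2026.

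\bibitem{FPT} I. Flint, N. Privault and G. L. Torrisi. Functional inequalities for marked point processes. arXiv:1906.06456, 2019.

\bibitem{GGV} S. Ghosal, J. K. Ghosh and A. W. van der Vaart. Convergence rates of posterior distributions. \emph{Ann. Statist.} 28 (2000), 500--531.

\bibitem{HRR} N. R. Hansen, P. Reynaud-Bouret and V. Rivoirard. Lasso and probabilistic inequalities for multivariate point processes. \emph{Bernoulli} 21 (2015), 83--143.

\bibitem{hawkes} A. G. Hawkes. Spectra of some self-exciting and mutually exciting point processes. \emph{Biometrika} 58 (1971), 83--90.

\bibitem{HO} A. G. Hawkes and D. Oakes. A cluster process representation of a self-exciting process. \emph{J. Appl. Probab.} 11 (1974), 493--503.

\bibitem{LP} G. Last and M. D. Penrose. Poisson process Fock space representation, chaos expansion and covariance inequalities. \emph{Probab. Theory Related Fields} 150 (2011), 663--690.

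\bibitem{Leblanc} T. Leblanc. Exponential moments for Hawkes processes under minimal assumptions. arXiv:2505.15253.

\bibitem{ogata} Y. Ogata. The asymptotic behaviour of maximum likelihood estimators for stationary point processes. \emph{Ann. Inst. Statist. Math.} 30 (1978), 243--261.

\bibitem{RR} V. Rivoirard and J. Rousseau. Bernstein--von Mises theorem for linear functionals of the density. \emph{Ann. Statist.} 40 (2012), 1489--1523.

\bibitem{Rosa} P. Rosa. Semiparametric Bernstein--von Mises theorems from Stein's method. arXiv:2609.37939, 2026.

\bibitem{RRS} J. Rousseau, V. Rivoirard and D. Sulem. Estimation in linear high dimensional Hawkes processes: a Bayesian approach. arXiv:2510.24182, 2025.

\bibitem{SW} X. Shen and L. Wasserman. Rates of convergence of posterior distributions. \emph{Ann. Statist.} 29 (2001), 687--714.

\bibitem{SRR} D. Sulem, V. Rivoirard and J. Rousseau. Bayesian estimation of nonlinear Hawkes processes. \emph{Bernoulli} 30 (2024), 1257--1286.

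\bibitem{vdG} S. van de Geer. Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes. \emph{Ann. Statist.} 23 (1995), 1779--1801.

\bibitem{WS} W. H. Wong and X. Shen. Probability inequalities for likelihood ratios and convergence rates of sieve MLEs. \emph{Ann. Statist.} 23 (1995), 339--362.

\bibitem{Wu} L. Wu. A new modified logarithmic Sobolev inequality for Poisson point processes and several applications. \emph{Probab. Theory Related Fields} 118 (2000), 427--438.

\end{thebibliography}

\end{document}
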